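# The Assouad dimension of random fractals, by counting points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fraser, Miao and Troscheit proved that the Assouad dimension of a random fractal is generically as large as possible. They did so for random Bedford–McMullen carpets, random self-similar sets, Baire typical attractors and fractal percolation. We give a short, self-contained proof of all four results, with no tangent sets, no Hausdorff dimension and no Borel–Cantelli block constructions. The method also extends the first two results from Bernoulli measures to all ergodic measures of full support.

## 1. Introduction

### The theorem

Let $\Lambda$ be a finite set. For each $i\in\Lambda$, let $\Phi_i$ be a finite non-empty family of contractions of a compact metric space $X$. For $\omega\in\Omega=\Lambda^{\mathbb N}$ put
$$F_\omega=\bigcap_{k\ge1}\ \bigcup_{S_1\in\Phi_{\omega_1},\dots,S_k\in\Phi_{\omega_k}}S_1\circ\dots\circ S_k(X).$$
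Then $F_\omega=\bigcup_{S\in\Phi_{\omega_1}}S(F_{\sigma\omega})$, where $\sigma$ is the shift. Write $\underline i=(i,i,\dots)$. We give $\Omega$ the product topology and a Bernoulli measure $\mathbb P$ with weights $p_i>0$.

The main result of [FMT] has four parts, of which the carpet formula is the hardest.

**Theorem 1** ([FMT, Theorems 3.1–3.2, 2.4–2.6, 4.2 and 5.1]).

**(a) Carpets.** Let $n_i>m_i\ge2$ be integers and let $\varnothing\ne D_i\subset\{0,\dots,m_i-1\}\times\{0,\dots,n_i-1\}$. Let $\Phi_i$ consist of the maps
$$(x,y)\mapsto\Big(\frac{x+a}{m_i},\frac{y+b}{n_i}\Big),\qquad (a,b)\in D_i,$$
of $[0,1]^2$. Let $A_i$ be the number of non-empty columns of $D_i$, and let $B_i$ be the largest number of elements in a column. Put
$$\alpha=\max_i\frac{\log A_i}{\log m_i},\qquad \beta=\max_i\frac{\log B_i}{\log n_i}.$$
Then $\dim_AF_\omega\le\alpha+\beta$ for every $\omega$, with equality almost surely.

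**(b) Self-similar sets.** Suppose that $X\subset\mathbb R^d$ and all the maps are similarities. Then $\dim_AF_\omega\ge\max_i\dim_AF_{\underline i}$ almost surely. The reverse inequality holds for every $\omega$ under the *uniform open set condition*: there is a non-empty open set $U\subset X$ such that, for each $i$, the sets $S(U)$, $S\in\Phi_i$, are disjoint subsets of $U$.

**(c) Typical attractors.** If all the maps are bi-Lipschitz, then $\dim_AF_\omega=\sup_{u\in\Omega}\dim_AF_u$ for a residual set of $\omega$.

**(d) Percolation.** Divide $[0,1]^d$ into $n^d$ equal closed cubes, where $n\ge2$. Retain each independently with probability $p>n^{-d}$, and repeat inside the retained cubes. Let $F$ be the limit set. Almost surely on $\{F\ne\varnothing\}$, we have $\dim_AF=d$, and $\dim_A\pi F=\operatorname{rank}\pi$ for all orthogonal projections $\pi$ simultaneously.

### Previous proofs

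The deterministic case of (a) is due to Mackay [Ma]. The almost sure lower bounds in [FMT] follow the tangent method of Mackay and Tyson [MT]. One finds longer and longer favourable patterns, passes to a limit set, and computes its dimension.

Later work has refined and generalised the theorem.

- Troscheit [T] locates the scales at which the Assouad dimension appears. He uses large deviations and a Borel–Cantelli lemma for correlated events.
- Gu, Hou and Miao [GHM] give a limit formula for the Assouad dimension of a carpet built from any sequence of patterns on bounded grids. Evaluating it for a random sequence still requires the probabilistic step.
- Dayan [D] obtains the dimension in (d) from a description of the microsets of Galton–Watson fractals. For the closely related porosity properties of percolation, see [CORS].

The simplest earlier complete proof of (a) that I know is the original one.

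### What is new

We fix the constant $C$ and the exponent $s$ in the definition of the Assouad dimension *before* looking at the random set. The resulting inequality is refuted by a single finite set of points. So one pattern of fixed size is enough, and after any history it appears with a fixed positive probability. Patterns need not grow, and no limit set is needed. This removes the following steps.

| Step | In [FMT] | Here |
|---|---|---|
| (a), upper bound | Three-stage decomposition, two cases, letter counts | One count, columns first |
| (a), lower bound: geometry | Convergence to a tangent, a bi-Lipschitz Mackay–Tyson theorem, Hausdorff dimension of products and of self-similar sets | One explicit finite set |
| (a), lower bound: probability | Doubly indexed recursive blocks, their independence, Borel–Cantelli | One conditional probability |
| (b), lower bound | Weak pseudo tangents | A closed invariant set containing a dense orbit is the whole space |
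| (d) | Conditioning on a surviving path, growing blocks, tangents | One conditional probability |

Several ideas are inherited. The use of two separated runs of letters in (a), and the density step in (c), come from [FMT]. The grid cells in (a) are the approximate squares of Bedford and McMullen [B, Mc]. The upper bound in (b) is the classical volume argument [H, O], also used in [FMT]. I include it for completeness and claim no novelty for it.

The method also gives two statements that I have not found in the literature. The second is a partial answer to [FMT, Question 7.3], which asks for which measures (a) and (b) remain true.

**Theorem 2.**

1. For similarities, with no separation condition, $\dim_AF_\omega=\max_{u\in\Omega}\dim_AF_u$ whenever $\omega$ contains every finite word.
2. Parts (a) and (b) of Theorem 1 hold for every ergodic $\sigma$-invariant probability measure of full support.

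Sections 2–5 prove Theorem 1 and Theorem 2(1). Section 6 is needed only for Theorem 2(2).

## 2. Two standard tools

### Crowded sets

Let $N_r(E)$ be the least number of sets of diameter at most $r$ that cover $E$. For compact $F$, the Assouad dimension $\dim_AF$ is the infimum of those $s\ge0$ for which some $C$ satisfies
$$N_r(F\cap B(x,R))\le C(R/r)^s\qquad(x\in F,\ 0<r<R).$$
Restricting to small $R$, as in [FMT], changes only the constant.

We use Assouad's formulation by finite sets [A]. For a finite set $P$ with at least two points, let $\operatorname{sep}P$ be the least distance between distinct points. Given $C\ge1$ and $s\ge0$, call $P$ **crowded** if
$$\#P>C\Big(\frac{\operatorname{diam}P}{\operatorname{sep}P}\Big)^s.$$
Call $F$ **$(C,s)$-homogeneous** if it has no crowded subset. Then
$$\dim_AF=\inf\{s: F\text{ is }(C,s)\text{-homogeneous for some }C\}.\tag{1}$$
Indeed, $P$ lies in a closed ball of radius $\operatorname{diam}P$ about any of its points, and a set of diameter at most $\frac12\operatorname{sep}P$ contains at most one point of $P$. Conversely, if $F$ is $(C,s)$-homogeneous, a maximal $r/2$-separated subset of $F\cap B(x,R)$ has at most $C(4R/r)^s$ points. The balls of radius $r/2$ about them cover $F\cap B(x,R)$.

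In (1) we may take $C$ integral and $s$ rational. **So to prove that generically $\dim_AF\ge s_0$, it suffices to fix $C$ and $s<s_0$, and to show that generically $F$ has a crowded subset.**

Crowdedness is preserved by similarities and by small perturbations of the points. If $\omega,\omega'$ share their first $k$ letters, then every point of $F_\omega$ is within $\gamma^k\operatorname{diam}X$ of $F_{\omega'}$, where $\gamma<1$ bounds all the Lipschitz constants. Hence
$$H(C,s)=\{\omega:F_\omega\text{ is }(C,s)\text{-homogeneous}\}$$
is closed in $\Omega$.

### A zero–one lemma

The following is a special case of Lévy's zero–one law.

**Lemma 3.** Let $(\mathcal F_k)$ be an increasing sequence of $\sigma$-algebras, let $H$ belong to the $\sigma$-algebra they generate, and let $\delta>0$. Suppose that, for all large $k$, $\mathbb P(H^c\mid\mathcal F_k)\ge\delta$ almost surely on $H$. Then $\mathbb P(H)=0$.

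*Proof.* Given $\varepsilon>0$, choose a large $k$ and $G\in\mathcal F_k$ with $\mathbb P(G\triangle H)<\varepsilon$. Then
$$\varepsilon>\mathbb P(G\setminus H)=\int_G\mathbb P(H^c\mid\mathcal F_k)\,d\mathbb P\ge\delta\,\mathbb P(G\cap H)\ge\delta(\mathbb P(H)-\varepsilon).$$
Let $\varepsilon\to0$. ∎

## 3. Carpets: proof of (a)

Put $M=\max_in_i$. The rectangles of level $k$ have width and height
$$w_k=(m_{\omega_1}\cdots m_{\omega_k})^{-1},\qquad h_k=(n_{\omega_1}\cdots n_{\omega_k})^{-1},$$
with $w_0=h_0=1$. The carpet is
$$F_\omega=\Big\{\Big(\sum_{t\ge1}a_tw_t,\ \sum_{t\ge1}b_th_t\Big):(a_t,b_t)\in D_{\omega_t}\text{ for all }t\Big\}.$$
As with decimals, distinct strings $a_1,\dots,a_k$ give distinct multiples $\sum_{t\le k}a_tw_t$ of $w_k$. The same holds for the $b_t$ and $h_k$.

For $0<\rho<M$, let $\ell(\rho)$ be the first $t\ge0$ with $w_t\le\rho$, and let $\kappa(\rho)$ be the first $t\ge0$ with $h_t\le\rho$. Then
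$$\kappa(\rho)\le\ell(\rho),\qquad w_{\ell(\rho)},\,h_{\kappa(\rho)}\in(\rho/M,\rho].\tag{2}$$

### Upper bound

Let $P\subset F_\omega$ be finite, with $R=\operatorname{diam}P>0$ and $r=\frac12\operatorname{sep}P$. Fix a digit expansion of each point of $P$, and call
$$(a_1,\dots,a_{\ell(\rho)};\ b_1,\dots,b_{\kappa(\rho)})$$
its *$\rho$-address*. This labels a closed cell of the $w_{\ell(\rho)}\times h_{\kappa(\rho)}$ grid containing the point. By (2), the points of $P$ have at most $(M+2)^2$ different $R$-addresses, and their $r$-addresses are all distinct.

To extend an $R$-address to an $r$-address, first choose the new $a_t$. Each has at most $A_{\omega_t}\le m_{\omega_t}^\alpha$ possible values. Then choose the new $b_t$. Since $\kappa(r)\le\ell(r)$, the column $a_t$ is already known, so each has at most $B_{\omega_t}\le n_{\omega_t}^\beta$ possible values. Thus
$$\#P\le(M+2)^2\Big(\frac{w_{\ell(R)}}{w_{\ell(r)}}\Big)^\alpha\Big(\frac{h_{\kappa(R)}}{h_{\kappa(r)}}\Big)^\beta\le(M+2)^2\Big(\frac{MR}{r}\Big)^{\alpha+\beta}.$$
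By (1), $\dim_AF_\omega\le\alpha+\beta$.

### Lower bound

Fix $C$ and $s<\alpha+\beta$. Let the letters $i$ and $j$ attain the maxima defining $\alpha$ and $\beta$, respectively. Choose $T>1$, and then positive integers $I,J$, such that
$$T^{\alpha+\beta}>C(2M^2T)^s,\qquad m_i^I,\ n_j^J\in[T,MT].$$

**Lemma 4.** Suppose that for some $k$, with $l=\ell(h_k)$,
$$k+J\le l,\qquad \omega_{k+1}=\dots=\omega_{k+J}=j,\qquad \omega_{l+1}=\dots=\omega_{l+I}=i.$$
Then $F_\omega$ has a crowded subset.

*Proof.* At each position in the run of $j$'s, let the digit $(a_t,b_t)$ range over a fixed column of $D_j$ with $B_j$ elements. At each position in the run of $i$'s, let it range over a fixed set consisting of one element from each non-empty column of $D_i$. Freeze all other digits. This gives $A_i^IB_j^J\ge T^{\alpha+\beta}$ digit sequences. Let $P\subset F_\omega$ be the set of points they represent.

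All the sequences share $a_1,\dots,a_l$ and $b_1,\dots,b_k$. So $\operatorname{diam}P\le w_l+h_k\le2h_k$.

If two sequences differ in the run of $i$'s, their $x$-coordinates differ by a non-zero multiple of $w_{l+I}$. If they differ only in the run of $j$'s, their $y$-coordinates differ by a non-zero multiple of $h_{k+J}$. By (2), both $w_{l+I}=w_l/m_i^I$ and $h_{k+J}=h_k/n_j^J$ are at least $h_k/(M^2T)$.

Hence $\#P\ge T^{\alpha+\beta}$ and $\operatorname{diam}P/\operatorname{sep}P\le2M^2T$, so $P$ is crowded. ∎

Since $w_k/h_k\ge(1+1/M)^k$, there is a $k_0$, independent of $\omega$, such that $w_{k+J}\ge M^{-J}w_k>h_k$ for $k\ge k_0$. For these $k$ the condition $k+J\le l$ is automatic.

Fix $k\ge k_0$ and reveal the letters one at a time. Whatever $\omega_1,\dots,\omega_k$ are, the next $J$ letters are all $j$ with probability $p_j^J$. Continue until the width first drops to $h_k$ or below. This happens at time $l$, and no later letter has been examined. So the next $I$ letters are all $i$ with conditional probability $p_i^I$. By Lemma 4,
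$$\mathbb P\big(H(C,s)^c\mid\omega_1,\dots,\omega_k\big)\ge p_j^Jp_i^I.$$
Lemma 3 gives $\mathbb P(H(C,s))=0$, which proves (a). ∎

## 4. Percolation: proof of (d)

Fix $C$ and $s<d$, and choose $L$ with $(n^L/2)^d>C(\sqrt d\,n^L)^s$. Since $pn^d>1$, the construction survives with positive probability. So, with some probability $\delta>0$, all cubes of level $L$ are retained and the construction survives in each of them.

On this event, index those cubes by $\{0,\dots,n^L-1\}^d$, and take one point of $F$ from each cube whose indices are all even. We get at least $(n^L/2)^d$ points, with separation at least $n^{-L}$ and diameter at most $\sqrt d$. They form a crowded set.

Let $H$ be the event that $F$ is non-empty and has no crowded subset. It is measurable: by stability under perturbation, having a crowded subset is a countable union of events of the form "$F$ meets each of these finitely many closed grid cubes".

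Let $\mathcal F_k$ record the first $k$ levels. On $H$, some cube of level $k$ is retained; take the lexicographically first. Given $\mathcal F_k$, its descendants produce a subset of $F$ distributed as a scaled copy of $F$. Therefore $\mathbb P(H^c\mid\mathcal F_k)\ge\delta$ on $H$, and Lemma 3 gives $\mathbb P(H)=0$. So $\dim_AF\ge d$ almost surely on $\{F\neq\varnothing\}$. The reverse inequality holds for every subset of $\mathbb R^d$, by counting grid cubes.

The statement about projections follows deterministically. Let $\pi$ have rank $q$, and suppose that $\pi F$ is $(C,s)$-homogeneous for some $C$ and $s$. Let $P\subset F$ be finite, with diameter $R$ and separation $r$.

Partition $P$ according to the cell containing $x-\pi x$, in a grid on $\ker\pi$ with cells of diameter $r/2$. There are $O((R/r)^{d-q})$ classes (one class if $q=d$). Points in the same class have projections at least $r/2$ apart, so each class has at most $C(2R/r)^s$ points. Thus $\dim_AF\le s+d-q$.

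Hence $\dim_AF=d$ forces $\dim_A\pi F=q$, for every $\pi$. ∎

## 5. Typical attractors and self-similar sets

### Proof of (c)

Fix $C$ and $s<\sup_u\dim_AF_u$, and choose $u$ with $\dim_AF_u>s$. For any finite word $v$, the set $F_{vu}$ contains a bi-Lipschitz image of $F_u$. A bi-Lipschitz map changes $\operatorname{diam}P/\operatorname{sep}P$ by a bounded factor, so $vu\notin H(C,s)$.

Thus the closed set $H(C,s)$ contains no cylinder, and is nowhere dense. The exceptional set in (c) is a countable union of such sets. ∎

### Proof of Theorem 2(1) and the lower bound in (b)

Since $F_\omega$ contains a similar copy of $F_{\sigma\omega}$, the shift maps each closed set $H(C,s)$ into itself. If $\omega$ contains every finite word, its orbit is dense, so $\omega\in H(C,s)$ forces $H(C,s)=\Omega$. By (1), $\dim_AF_\omega\ge\dim_AF_u$ for every $u$. Almost every $\omega$ contains every finite word. ∎

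### Proof of the upper bound in (b)

Write $c_S$ for the ratio of $S$, and let $c$ be the smallest ratio. Define $s_i$ by $\sum_{S\in\Phi_i}c_S^{s_i}=1$, and put $s=\max_is_i$. Rescale so that $\operatorname{diam}U=1$. All the maps send $\overline U$ into itself, so $F_\omega\subset\overline U$.

For a word $v=(S_1,\dots,S_k)$ with $S_t\in\Phi_{\omega_t}$, put $U_v=S_1\circ\dots\circ S_k(U)$ and $c_v=\operatorname{diam}U_v$. For $0<\rho\le1$, let $\Gamma(\rho)$ be the set of words with $c_v\le\rho$ that have no proper prefix with this property.

For $v\in\Gamma(\rho)$ we have $c\rho<c_v\le\rho$. The corresponding sets $U_v$ are disjoint, their closures cover $F_\omega$, and each closure meets $F_\omega$. Each has volume at least $(c\rho)^d\operatorname{vol}U$. Comparing with a ball of radius $2\rho$ gives a constant $K$ such that
$$\text{a set of diameter at most }\rho\text{ meets at most }K\text{ of the sets }\overline{U_v},\ v\in\Gamma(\rho).\tag{3}$$

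Let $P\subset F_\omega$ be finite, with $R=\operatorname{diam}P>0$ and $r=\frac12\operatorname{sep}P$. Each point of $P$ lies in some $\overline{U_v}$ with $v\in\Gamma(r)$, and distinct points give distinct $v$. By (3), these words extend at most $K$ words $u\in\Gamma(R)$.

Since $\sum_{S\in\Phi_i}c_S^s\le1$ for every $i$, the extensions $v\in\Gamma(r)$ of a given $u$ satisfy $\sum_vc_v^s\le c_u^s\le R^s$. Therefore $\#P\le K(R/(cr))^s$, and $\dim_AF_\omega\le s$.

Finally, take $\omega=\underline i$ with $s_i=s$. Then $\sum_{v\in\Gamma(r)}c_v^s=1$ for all $0<r\le1$, so $\#\Gamma(r)\ge r^{-s}$. By (3), $N_r(F_{\underline i})\ge r^{-s}/K$. Hence $s\le\dim_AF_{\underline i}$. ∎

This completes the proof of Theorem 1.

## 6. Ergodic measures: proof of Theorem 2(2)

Let $\mu$ be invariant and ergodic, with full support. By Birkhoff's ergodic theorem, for each Borel set $E$, almost every orbit visits $E$ with limiting frequency $\mu(E)$. In particular, almost every $\omega$ contains every finite word infinitely often. So (b) follows from Section 5.

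For (a), keep the notation of Section 3. Put $H=H(C,s)$ and suppose, for a contradiction, that $\eta=\mu(H)>0$.

For $0\le e\le k$ put $\lambda(e,k)=\ell(h_kw_e/h_e)$. This is the first $t$ with $w_t/w_e\le h_k/h_e$. Say that a word *follows* $t$ if $\sigma^t\omega$ begins with it. Lemma 4, applied to $\sigma^e\omega$, gives:
$$\text{if }k-e\ge k_0,\ \ j^J\text{ follows }k,\ \text{ and }\ i^I\text{ follows }\lambda(e,k),\ \text{ then }\sigma^e\omega\notin H.\tag{4}$$

Fix an integer $K$ with $(1+1/M)^K\ge M$. For $\rho\le1$ we have $1\le\ell(\rho/M)-\ell(\rho)\le K$, by (2) and because $2^K\ge M$. At each step $h_k$ shrinks by a factor between $2$ and $M$, and $w_e/h_e$ grows by a factor of at least $1+1/M$. It follows that:

- **(i)** As a function of $k$, $\lambda(e,k)$ is non-decreasing with steps at most $K$, and $\lambda(e,k+K)\ge\lambda(e,k)+1$.
- **(ii)** As a function of $e$, it is at most $K$-to-one, with values in $[0,\lambda(0,k)]\subset[0,Kk]$.

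Let $V$ be the set of sequences that contain $i^{I+K}$ within their first $g$ letters. Choose $g$ so large that $\mu(V^c)<\eta/K^2$. Fix an $\omega$ that contains every finite word infinitely often, and whose orbit visits $H$ and $V$ with the correct frequencies.

As $k\to\infty$, there are $(\eta+o(1))k$ indices $e\le k-k_0$ with $\sigma^e\omega\in H$. By (ii), they give at least $(\eta/K+o(1))k$ distinct values $\lambda(e,k)\le Kk$. Only $(K\mu(V^c)+o(1))k$ indices $t\le Kk$ have $\sigma^t\omega\notin V$, and this is fewer. So for every large $k$ there is an $e\le k-k_0$ with
$$\sigma^e\omega\in H\qquad\text{and}\qquad\sigma^{\lambda(e,k)}\omega\in V.$$

Choose such a $k$ that is followed by $j^{Kg+J}$. Take the corresponding $e$, and put $t=\lambda(e,k)$. By the definition of $V$, the interval $[t,t+g]$ contains $K+1$ consecutive indices, each followed by $i^I$.

Let $k'$ run from $k$ to $k+Kg$. Each such $k'$ is followed by $j^J$. By (i), $\lambda(e,k')$ climbs from $t$ to at least $t+g$ in steps of at most $K$, so it lands on one of those $K+1$ indices. Now (4) gives $\sigma^e\omega\notin H$, a contradiction.

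Hence $\mu(H(C,s))=0$ for all $C$ and all $s<\alpha+\beta$. Together with the upper bound of Section 3, this proves (a) for $\mu$. ∎
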